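\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Mgn}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\E}{\mc{E}}
\newcommand{\K}{\mc{K}}
\newcommand{\del}{\partial}
\newcommand{\hb}{[\![\hbar]\!]}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ai}{\mathrm{Ai}}
\DeclareMathOperator{\End}{End}
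\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{KP hierarchy and topological recursion with non-abelian coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Topological recursion deforms the solutions of the KP hierarchy attached to line bundles on curves. We construct the corresponding theory for vector bundles of any rank. Its matrix-valued correlators obey a residue recursion and solve the multi-component KP hierarchy, and its partition function is built from intersection numbers on $\Mgn$. We give three applications. The partition function of a Galois cover of a spectral curve factorises over irreducible representations, like a Dedekind zeta function, which gives new identities for ordinary topological recursion. The recursion computes WKB expansions of differential systems with non-reduced spectral curve and diagonalisable leading term. Finally, it gives the large size expansion of one-cut block Hankel determinants to all orders.
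\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The integrals of $\psi$-classes over the moduli spaces $\Mgn$ of stable curves assemble into a tau-function of the Korteweg--de Vries hierarchy \cite{Wit91,Kon92}. Kazarian \cite{Kaz09} and Alexandrov \cite{Ale20} obtained tau-functions of the Kadomtsev--Petviashvili (KP) hierarchy from single and Calabi--Yau triple Hodge integrals. Kramer \cite{Kra21} placed both results in a large family, that of the cohomological field theories of Hurwitz-type problems governed by topological recursion \cite{EO07}. He also raised the question of how far the relation with KP extends.

Much has been learnt since. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin proved that topological recursion is KP integrable on every rational spectral curve \cite{ABDKS24a}. They then proved the conjecture of Borot and Eynard \cite{BE12} that its non-perturbative completion \cite{EM11} is KP integrable in every genus \cite{ABDKS24b,ABDKS25}; see also \cite{GJZ23}. Topological recursion is thus an $\hbar$-deformation of Krichever's construction, which attaches a solution of KP to a curve with a line bundle.

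Line bundles give only the first layer of the algebro-geometric solutions. Bundles of higher rank give solutions as well \cite{KN80}, and these have had no counterpart in topological recursion. The same restriction appears elsewhere in the subject. Comparisons of topological recursion with WKB expansions \cite{BE09,BEM16} start from a Lax matrix with distinct eigenvalues, and the Hankel determinants of the one-matrix model have scalar weights.

\subsection*{Results of this paper}

We extend topological recursion to a spectral curve equipped with a vector bundle $\E$ of rank $N$ and a connection. The main result is Theorem~\ref{main}.

The correlators are now multilinear in endomorphisms of $\E$. They satisfy the usual loop equations in the direction of \emph{every} rank-one idempotent. This system is heavily overdetermined, since it has terms quadratic in the idempotent while its solution must be linear in it. We show that it is consistent. It leads to a recursion in every genus, and to a single residue formula on rational curves. The correlators solve the multi-component KP hierarchy, and the partition function $Z(\Sigma,\E)$ is built from $N$ copies of the Witten--Kontsevich tau-function at each ramification point. For $N=1$ one recovers the non-perturbative theory above.

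The applications below concern objects which are defined without the new theory.
\begin{enumerate}[(1)]
\item \emph{Coverings} (Theorem~\ref{Artin}). The function $Z$ behaves like an Artin $L$-function: it is multiplicative in $\E$ and invariant under push-forward. Hence each Brauer relation of a finite group gives an all-order identity between ordinary non-perturbative partition functions. As in Sunada's construction \cite{Sun85}, different covers can have the same partition function, already in genus zero (Corollary~\ref{Davenport}).
\item \emph{Non-reduced spectral curves} (Theorem~\ref{WKB}). Consider a differential system whose leading term is generically diagonalisable and has the $N$-th power of a smooth curve as its characteristic polynomial. Its WKB correlators are those of the rank $N$ recursion.
\item \emph{Block Hankel determinants} (Theorem~\ref{Hankel}). For a one-cut regular potential and an analytic positive definite matrix weight, the large size expansion is given to all orders by the free energies of the recursion.
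\end{enumerate}

Several ingredients are known. The Airy point of the Sato Grassmannian is due to Kac and Schwarz \cite{KS91}. The picture of a free field on the spectral curve, dressed at the ramification points, comes from \cite{DHS09,KO10}. For fixed frames, our KP statement is close to the convolution theorem of \cite{ABDKS25}, which is the nearest earlier work. Determinantal correlators with values in a Lie algebra appear in \cite{BEM16}, and Lemma~\ref{normalform} is an elementary case of the description of regular holonomic modules by local systems in \cite{DS07}. The behaviour of ordinary correlators under quotients is discussed in \cite[Section 2.9]{BEO15}. The model for (3) is Widom's theorem on block Toeplitz determinants \cite{Wid76}, and asymptotics of the related matrix orthogonal polynomials are obtained in \cite{DKR23,Lah26,Alv26}. To our knowledge, the non-abelian recursion and the three applications are new. The recursion should not be confused with the $\beta$-deformation that is sometimes called non-commutative topological recursion.

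\subsection*{Open questions}

We only treat simple ramification. Higher ramification should follow on replacing the Airy kernel by its $r$-spin analogue. Theorem~\ref{WKB} excludes leading terms with a generic nilpotent part, for which fractional powers of $\hbar$ are to be expected. It would also be interesting to find the non-abelian $x$--$y$ duality, and to extend the limit theorems of \cite{BBCKS23} to families of spectral curves degenerating to a multiple curve.

\subsection*{Outline of the paper}

Section~\ref{prereq} recalls what we need on tau-functions, topological recursion and the Airy kernel, and ends with the main theorem and an example. The theorem is proved in Section~\ref{proofs}. Section~\ref{apps} contains the applications.

\subsection*{Notation}

We work over $\C$, in the analytic category. We write $K$ for the canonical bundle, $H=\C(\!(\zeta)\!)$, $H_+=\C[\![\zeta]\!]$ and $H_-=\zeta^{-1}\C[\zeta^{-1}]$. The set of $n$-cycles in $\mathfrak S_n$ is $C_n$. The order of a pole may grow with the power of $\hbar$.

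\section{Prerequisites and the main theorem}\label{prereq}

\subsection{The KP hierarchy and determinantal formulae}

A kernel $P(z,w)$, whose values are matrices indexed by a finite set, acts by $(Pf)(z)=\Res_{w=0}P(z,w)f(w)\,dw$, and similarly on the right. We call it \emph{regular} if its entries are power series, and \emph{polar} if they lie in $z^{-1}w^{-1}\C[z^{-1},w^{-1}]$. Our polar kernels are formal series without constant term in $\hbar$ or in other parameters, and this condition is imposed on each coefficient. If $G$ is regular and $A$ is polar, then $GA$ has finite rank at each order. Hence $\det(1+GA)$ and $(1+GA)^{-1}$ are defined.

For $P$ regular or polar, put $k=\frac{\Id}{z-w}+P$. Define $\omega_1^P(z,\alpha)=P_{\alpha\alpha}(z,z)\,dz$ and, for $n\ge2$,
\[
\omega_n^P(z_1,\alpha_1;\dotsc;z_n,\alpha_n)=(-1)^{n-1}\sum_{c\in C_n}\prod_{i=1}^n k_{\alpha_i\alpha_{c(i)}}(z_i,z_{c(i)})\,dz_i-\delta_{n,2}\delta_{\alpha_1\alpha_2}\frac{dz_1\,dz_2}{(z_1-z_2)^2}\,.
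\]
These have no poles on the diagonals. For a tuple $f=(f^\alpha)$ of Laurent series, regarded as a diagonal matrix, let $\langle\omega,f^{\otimes n}\rangle$ be the iterated residue of $\omega\prod_i f^{\alpha_i}(z_i)$, summed over the indices. Set
\[
\mc F^P(f)=\sum_{n\ge1}\frac{1}{n!}\langle\omega_n^P,f^{\otimes n}\rangle\,,\qquad P_f(z,w)=\frac{e^{f(z)-f(w)}-\Id}{z-w}\,.
\]
The following is the boson--fermion correspondence; see \cite{KvdL03,Zho15} and \cite[Section 2]{ABDKS25}.

\begin{theorem}\label{BF}
Let $G$ be regular and let $A$ be polar and diagonal. Put $f^\alpha=\sum_{k\ge1}t_k^\alpha\zeta^{-k}$, $h^\alpha=\sum_{k\ge1}s^\alpha_k\zeta^k$ and $\mc D^\alpha=\sum_{k\ge1}\frac{\zeta^{-k}}{k}\frac{\del}{\del s_k^\alpha}$.
\begin{enumerate}[(i)]
\item $\det(1+GP_f)=\exp\mc F^G(-f)$, and this is the charge zero part of a tau-function of the multi-component KP hierarchy.
\item $\det(1+P_hA)=\exp \mc F^A(h)$.
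\item $\det(1+GA)=\exp\big(\mc F^G(\mc D)\big)\exp\big(\mc F^A(h)\big)\big|_{s=0}$.
\end{enumerate}
\end{theorem}

Part (iii) follows from the other two. By (ii) and the Cauchy--Binet formula, both sides are linear in the vector of minors of each diagonal entry of $A$. They agree for $A=P_f$, since $\mc F^{P_f}(h)=-\sum k\,t^\alpha_ks^\alpha_k$. The minors of $P_f$ are the Schur functions up to sign, and these are linearly independent.

\subsection{Topological recursion and intersection numbers}

\begin{definition}
A \emph{spectral curve} is a compact Riemann surface $\Sigma$ with a finite set $R\subset\Sigma$ and germs of holomorphic functions $x,y$ at each $a\in R$, such that $dx$ has a simple zero at $a$ and $dy(a)\neq0$.
\end{definition}

Let $\sigma$ be the local involution at $a$ preserving $x$. There is a local coordinate $\zeta$, unique up to a cube root of unity, with
\[
\sigma^*\zeta=-\zeta\,,\qquad y\,dx=\zeta^2d\zeta+\beta\,,\qquad \sigma^*\beta=\beta\,.
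\]
We always expand in this coordinate at points of $R$, and write $u=\zeta^2/2$.

Given a fundamental bidifferential $B$, topological recursion \cite{EO07} produces differentials $\omega_{g,n}$ from $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$, and free energies $\omega_{g,0}=F_g$ for $g\geq2$. We take the sign convention for which the linear and quadratic loop equations hold with this $\omega_{0,1}$. Put
\[
\tau_{\mathrm{WK}}(s)=\exp\sum_{\substack{n\ge1\\2g-2+n>0}}\frac{(-\hbar)^{2g-2+n}}{n!}\sum_{d_1,\dotsc,d_n}\int_{\Mgn}\prod_{i=1}^n\psi_i^{d_i}\,(2d_i+1)!!\,s_{2d_i+1}\,.
\]

\begin{theorem}[\cite{Wit91,Kon92,EO07,Eyn14,DOSS14}]\label{DOSS}
Let $\Phi$ be holomorphic near $R$, and let $B^{\mathrm{reg}}$ be the expansion of $B$ at $R\times R$ with its double pole removed. Then
\[
\exp\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\langle\omega_{g,n},\Phi^{\otimes n}\rangle
=\exp\Big(\langle d\Phi,\mc D\rangle+\tfrac12\langle B^{\mathrm{reg}},\mc D^{\otimes2}\rangle\Big)\prod_{a\in R}\tau_{\mathrm{WK}}(s^a)\Big|_{s=0}\,.
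\]
In particular, for the Airy curve $(\P^1,x=\zeta^2/2,y=\zeta)$ and $\Phi=\sum s_k\zeta^k$, the left-hand side is $\tau_{\mathrm{WK}}(s)$.
\end{theorem}

\subsection{The Airy kernel}

On half-densities $f(\zeta)\sqrt{d\zeta}$, the operator $e^{-\zeta^3/3\hbar}\,\hbar\del_u\,e^{\zeta^3/3\hbar}$ acts as
\[
\hat y=\zeta+\hbar\big(\zeta^{-1}\del_\zeta-\tfrac12\zeta^{-2}\big)\,,\qquad[\hat y,u]=\hbar\,.
\]
The equation $\hat y^2\phi_0=\zeta^2\phi_0$ has a unique solution $\phi_0=1+\frac5{24}\hbar\zeta^{-3}+\dotsb$ which is a power series in $\hbar\zeta^{-3}$. Put $\phi_1=\hat y\phi_0=\zeta-\frac7{24}\hbar\zeta^{-2}+\dotsb$ and $\phi=(\phi_0,\phi_1)^t$. Then
\begin{equation}\label{ode}
\hbar\phi'=\Big(\zeta L_{\Ai}-\zeta^2+\frac{\hbar}{2\zeta}\Big)\phi\,,\qquad L_{\Ai}=\begin{pmatrix}0&1\\ \zeta^2&0\end{pmatrix}.
\end{equation}
Let $J=\big(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\big)$. As $L_{\Ai}$ is traceless, $\zeta^{-1}\phi(\zeta)^tJ\phi(-\zeta)$ is constant. It is a series in $\hbar\zeta^{-3}$ starting with $2$, so
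\begin{equation}\label{wronskian}
\phi(\zeta)^tJ\phi(-\zeta)=2\zeta\,.
\end{equation}
Let $\Lambda$ be the $\C[\![u,\hbar]\!]$-module spanned by $\phi_0(\zeta),\phi_1(\zeta)$. It is stable under $\hat y$. Let $\Lambda^\dagger$ be the module spanned by $\phi_0(-\zeta),\phi_1(-\zeta)$.

\begin{lemma}\label{airy}
We have
\[
\K_{\Ai}(z,w)\coloneqq\frac{\phi(z)^tJ\phi(-w)}{z^2-w^2}=\frac1{z-w}+A(z,w)\,,
\]
where $A=\sum_{k\ge1}\hbar^kA_k$ is polar and $A_k$ is homogeneous of degree $-3k-1$. Moreover,
\[
\Lambda=\{f-Af\mid f\in H_+\hb\}\,,\qquad\Lambda^\dagger=\{f+fA\mid f\in H_+\hb\}\,,
\]
and these two spaces are orthogonal for the residue pairing.
\end{lemma}

\begin{proof}
By \eqref{wronskian}, the series $\phi(z)^tJ\phi(-w)-(z+w)$ vanishes at $w=\pm z$. Its coefficients have degree at most one in each variable, so their quotients by $z^2-w^2$ are polar. Homogeneity is clear.

Expanding $\K_{\Ai}$ for $|z|<|w|$ shows that $f-Af=-\Res_w\K_{\Ai}f\,dw$ lies in $\Lambda$. These elements exhaust $\Lambda/\hbar\Lambda=H_+$, hence $\Lambda$. The expansion for $|w|<|z|$ treats $\Lambda^\dagger$ in the same way. Finally, $\Res\,(f'+f'A)(f-Af)\,d\zeta=\Res\big((f'A)f-f'(Af)\big)d\zeta=0$ for $f,f'\in H_+\hb$.
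\end{proof}

From now on $A$ denotes this kernel, multiplied by an identity matrix where needed.

\subsection{Non-abelian coefficients}

\begin{definition}
A \emph{coefficient system} of rank $N$ on a spectral curve is a vector bundle $\E$ of rank $N$ on $\Sigma$ with $H^0(\E)=H^1(\E)=0$, together with a holomorphic connection $\nabla$ on $\E\otimes K^{-1/2}$ over an open set containing $R$. A \emph{flat frame} is a local isomorphism $\E\cong K^{1/2}\otimes\C^N$ in which $\nabla=d$.
\end{definition}

The choice of a local square root of $K$ is immaterial. The basic example is $E\otimes K^{1/2}$, for a flat bundle $E$ outside the theta divisor.

The \emph{Szeg\H{o} kernel} $S(p,q)$ is the unique meromorphic section of $\E\boxtimes(\E^\vee\otimes K)$ whose only singularity is a simple pole on the diagonal with residue $\Id$ \cite{Fay92}. Choose flat frames at the points of $R$. The expansion of $S$ at $R\times R$ is $\big(\frac{\Id}{z-w}+G(z,w)\big)\sqrt{dz}\sqrt{dw}$, for a regular kernel $G$ with index set $R\times\{1,\dotsc,N\}$.

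\begin{definition}
The \emph{partition function} and the \emph{deformed Szeg\H{o} kernel} are
\begin{equation}\label{defZK}
Z(\Sigma,\E)=\exp\sum_{k\ge1}\hbar^kF^{(k)}=\det(1+GA)\,,\qquad \K=S-S\,A(1+GA)^{-1}S\,,
\end{equation}
where compositions are sums of residues at $R$. For $n\ge2$ and $X_i\in\End(\E_{p_i})$, the \emph{correlators} are
\[
\omega_n(p_1,X_1;\dotsc;p_n,X_n)=(-1)^{n-1}\sum_{c\in C_n}\tr\Big(X_1\K(p_1,p_{c(1)})X_{c(1)}\K(p_{c(1)},p_{c^2(1)})\dotsm\K(p_{c^{-1}(1)},p_1)\Big)\,.
\]
In a flat frame, $\omega_1(z,X)=\tr X\big(\hbar^{-1}y\,dx+\big[\K(z,w)-\frac{\sqrt{dz}\sqrt{dw}}{z-w}\big]_{w=z}\big)$. We write $\omega_n=\sum_k\hbar^k\omega_n^{(k)}$.
\end{definition}

A change of flat frames conjugates $G$ by a constant matrix, which commutes with $A$. The homogeneity of $A_k$ absorbs the ambiguity in $\zeta$. So these objects involve no choices. The terms $\omega_1^{(-1)}$ and $\omega_1^{(0)}$ are defined where $y\,dx$ and $\nabla$ are, and all other terms are globally meromorphic. Everything applies equally to formal families of coefficient systems.

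Let $I$ stand for a list of further arguments $(p_i,X_i)$. We write $\omega(p,X;I)$ for the correlator, and $\omega(p;I)$ for the $\End(\E)$-valued form with $\tr X\omega(p;I)=\omega(p,X;I)$. An endomorphism $e$ of $\E_a$ is always extended flatly near $a$. Put
\[
\mc W^{(k)}(w,e;I)=\omega^{(k)}(w,e;\sigma w,e;I)+\sum_{\substack{k_1+k_2=k,\ k_1,k_2\ge0\\I_1\sqcup I_2=I}}\omega^{(k_1)}(w,e;I_1)\,\omega^{(k_2)}(\sigma w,e;I_2)\,.
\]

If $\Sigma=\P^1$, then $\E=K^{1/2}\otimes\C^N$, so $S=\frac{\sqrt{dz}\sqrt{dw}}{z-w}\Id$ and $\nabla=d+\alpha$ for a matrix of one-forms $\alpha$. In this case
\begin{equation}\label{initial}
\omega^{(0)}(z;\emptyset)=\alpha(z)\,,\qquad\omega_n^{(0)}=(-1)^{n-1}\sum_{c\in C_n}\tr\big(X_1X_{c(1)}\dotsm X_{c^{-1}(1)}\big)\prod_{i=1}^n\frac{dz_i}{z_i-z_{c(i)}}\quad(n\ge2)\,.
\end{equation}

\begin{theorem}\label{main}
Let $(\E,\nabla)$ be a coefficient system of rank $N$ on a spectral curve of any genus.
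\begin{enumerate}[(i)]
\item \textup{(Loop equations.)} For every $a\in R$, every rank-one idempotent $e\in\End(\E_a)$ and every $I$,
\begin{gather*}
\omega(w,e;I)+\omega(\sigma w,e;I)=O(\zeta)\,d\zeta\,,\\
\omega(w,e;\sigma w,e;I)+\sum_{I_1\sqcup I_2=I}\omega(w,e;I_1)\,\omega(\sigma w,e;I_2)=O(\zeta^2)\,d\zeta^2\,.
\end{gather*}
\item \textup{(KP hierarchy.)} Choose distinct points $p_1,\dotsc,p_m\notin R$, with local coordinates $z$ and frames of $\E$, and let $f^{j,i}=\sum_kt_k^{j,i}z^{-k}$. Let $\E_f$ be obtained from $\E$ by multiplying its local sections at $p_j$ by $\exp\mathrm{diag}(f^{j,1},\dotsc,f^{j,N})$. Let $\tau_0(t)$ be the algebro-geometric tau-function obtained from the expansion of $S$ at these points by Theorem~\ref{BF}(i). Then $\tau_0(t)\,Z(\Sigma,\E_f)$ is a tau-function of the $mN$-component KP hierarchy. For $k\ge1$,
\begin{equation}\label{insertion}
F^{(k)}(\E_f)=F^{(k)}(\E)+\sum_{n\ge1}\frac1{n!}\big\langle\omega_n^{(k)},(-f)^{\otimes n}\big\rangle\,,
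\end{equation}
where the correlators are evaluated on the diagonal matrix units.
\item \textup{(Recursion.)} For $k\ge1$ and any local primitive $\Phi$ of $y\,dx$,
\begin{equation}\label{dilaton}
kF^{(k)}=-\sum_{a\in R}\Res_{w=a}\Phi(w)\tr\omega^{(k+1)}(w;\emptyset)\,.
\end{equation}
The loop equations, \eqref{insertion} and \eqref{dilaton} determine all $F^{(k)}$ and $\omega_n^{(k)}$ recursively from the terms with $k\le0$.

Suppose $\Sigma=\P^1$. At each $a$, let $\{e_\nu\}$ be any basis of $\End(\E_a)$ consisting of rank-one idempotents, with dual basis $\{e^\nu\}$ for the trace form. Then for $k\ge1$,
\begin{equation}\label{recursion}
\omega^{(k)}(z;I)=\sum_{i\in I}\frac{dz}{z-z_i}\big[\omega^{(k)}(z_i;I\setminus i),X_i\big]+\sum_{a\in R}\sum_\nu\Res_{w=a}\frac{dz}{z-w}\,\frac{e^\nu(w)\,\mc W^{(k-1)}(w,e_\nu;I)}{\big(y(w)-y(\sigma w)\big)dx(w)}\,.
\end{equation}
\item \textup{(Intersection numbers.)} For every choice of flat frames,
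\begin{equation}\label{psi}
Z(\Sigma,\E)=\exp\big(\mc F^G(\mc D)\big)\prod_{a\in R}\prod_{i=1}^N\tau_{\mathrm{WK}}(s^{a,i})\Big|_{s=0}\,.
\end{equation}
For $N=1$ this is the non-perturbative partition function of \cite{EM11}, normalised to have constant term $1$.
\end{enumerate}
\end{theorem}

\begin{example}\label{example}
Take the Airy curve with $\alpha=(\alpha_0+\alpha_1\zeta+\alpha_2\zeta^2+\dotsb)d\zeta$, and put $m_j=\tr(e\alpha_0^j)$. In a flat frame, $S(\zeta,-\zeta)$ has coefficient $(1+2\alpha_0\zeta+2\alpha_0^2\zeta^2+\dotsb)/2\zeta$. Hence
\[
\frac{\omega^{(0)}(\zeta,e;-\zeta,e)}{d\zeta^2}=-\frac1{4\zeta^2}-m_2+m_1^2+O(\zeta^2)\,,\qquad\frac{\omega^{(0)}(\zeta,e)\,\omega^{(0)}(-\zeta,e)}{d\zeta^2}=-m_1^2+O(\zeta^2)\,.
\]
The terms quadratic in $e$ cancel, as the theorem requires. The principal part of $\omega^{(1)}(\zeta;\emptyset)$ in the flat frame is $-\big(\frac1{8\zeta^4}+\frac{\alpha_0^2}{2\zeta^2}\big)d\zeta$.

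On any rational spectral curve, $A_1=(7zw-5z^2-5w^2)/24z^3w^3$ gives
\[
F^{(1)}=\tr(GA_1)=-\sum_{a\in R}\tr\Big(\frac{\alpha_0^3}6+\frac{\alpha_2}{24}+\frac{\{z,\zeta\}(a)}{12}\,\alpha_0\Big)\,,
\]
where the $\alpha_j$ are the Taylor coefficients at $a$, and $\{z,\zeta\}$ is the Schwarzian derivative of the global coordinate.
\end{example}

\section{KP hierarchy and recursion in any rank}\label{proofs}

In this section we prove Theorem~\ref{main}.

\subsection{The deformed Szeg\H{o} kernel}

Let $\mc M$ be the sheaf of formal series in $\hbar$ of sections of $\E$ with poles at $R$, whose expansions in flat frames lie in $\Lambda^N$. Then $\mc M/\hbar\mc M=\E$.

\begin{proposition}\label{kernel}
For $q\notin R$, the kernel $\K(\cdot,q)$ is the unique section of $\mc M$ with a simple pole at $q$ of residue $\Id$ and no other singularity. For $p\notin R$, the entries of the expansion of $\K(p,\cdot)$ at $R$ lie in $\Lambda^\dagger$. At $R\times R$,
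\begin{equation}\label{local}
\K=\K_{\Ai}\Id+(1-A)\,\Gamma\,(1+A)\,,\qquad\Gamma=G(1+AG)^{-1}\,,
\end{equation}
and the entries of the second term lie in the completed tensor product of $\Lambda$ and $\Lambda^\dagger$.
\end{proposition}

\begin{proof}
Put $\mc T=A(1+GA)^{-1}=(1+AG)^{-1}A$. For $g\in H_-$, the section $Sg$ expands at $R$ as $g+Gg$, and $gS$ expands as $-g+gG$.

Let $h$ be the Taylor series of $S(\cdot,q)$ at $R$. Then $\K(\cdot,q)$ has polar part $-\mc Th$ and regular part $h-G\mc Th=(1+GA)^{-1}h$. It lies in $\Lambda$ by Lemma~\ref{airy}. The lowest-order term of the difference of two such sections would lie in $H^0(\E)=0$, which gives uniqueness. In the same way, if $h$ is the Taylor series of $S(p,\cdot)$, then $\K(p,\cdot)$ has regular part $h(1+AG)^{-1}$ and polar part $h\mc T$, so it lies in $\Lambda^\dagger$.

Expanding in both variables,
\[
\K-\frac{\Id}{z-w}=G+(1+G)\mc T(1-G)=(G-G\mc TG)+G\mc T-\mc TG+\mc T\,.
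\]
The four terms on the right are $\Gamma$, $\Gamma A$, $-A\Gamma$ and $A-A\Gamma A$. This is \eqref{local}.
\end{proof}

\subsection{The loop equations}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
For a list $I$ of length $n\ge1$, put
\[
\K_I(z,w)=(-1)^n\sum\K(z,p_{i_1})X_{i_1}\K(p_{i_1},p_{i_2})\dotsm X_{i_n}\K(p_{i_n},w)\,,
\]
where the sum is over all orderings of $I$, and put $\K_\emptyset=\K$. Introduce commuting parameters with $\epsilon_i^2=0$, and set $\epsilon_I=\prod_{i\in I}\epsilon_i$. In a flat frame at $a$, consider the scalar kernel
\[
k(z,w)\sqrt{dz}\sqrt{dw}=\sum_I\epsilon_I\tr e\K_I(z,w)\,.
\]
As $e$ is a rank-one idempotent, $\tr e=1$ and $\tr(eXeY)=\tr(eX)\tr(eY)$. Therefore
\begin{align*}
j(z)\coloneqq\sum_I\epsilon_I\,\omega(z,e;I)&=\hbar^{-1}y\,dx+\Big[k(z,w)-\frac1{z-w}\Big]_{w=z}dz\,,\\
\sum_I\epsilon_I\,\omega(z,e;w,e;I)&=-k(z,w)k(w,z)\,dz\,dw\,.
\end{align*}
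By Proposition~\ref{kernel}, there is a $2\times2$ matrix $C$ of power series such that
\[
k(z,w)=\phi(z)^t\Big(\frac J{z^2-w^2}+C(z^2,w^2)\Big)\phi(-w)\,.
\]
Put $M=C(z^2,z^2)+\frac1{2\hbar}L_{\Ai}^tJ$, which is regular in $z^2$, and $m(z,\pm z)=\phi(z)^tM\phi(\pm z)$. Taking the limits $w\to\mp z$ with the help of \eqref{ode} and \eqref{wronskian} gives
\[
k(z,-z)=m(z,z)\,,\qquad\Big[k(z,w)-\frac1{z-w}\Big]_{w=z}=m(z,-z)-\frac{z^2}\hbar\,.
\]

Suppose first that $y\,dx=z^2dz$, so that $j(z)=m(z,-z)\,dz$. By \eqref{wronskian}, the generating series of the two left-hand sides in the theorem are
\begin{align*}
\big(m(z,-z)-m(-z,z)\big)dz&=2z\,(M_{10}-M_{01})\,dz\,,\\
\big(m(z,z)m(-z,-z)-m(z,-z)m(-z,z)\big)dz^2&=4z^2\det M\,dz^2\,.
\end{align*}
This proves both equations. In general, $\beta/\hbar$ is added to $j$, with $\beta=O(z)dz$ invariant under $\sigma$. This adds $2\beta/\hbar$ to the first expression and $\beta(j+\sigma^*j)/\hbar+\beta^2/\hbar^2$ to the second, so both equations persist.
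\end{proof}

\subsection{The KP hierarchy}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $\widetilde G$ be the regular part of $S$ at all points of $R\cup\{p_1,\dotsc,p_m\}$. We evaluate $\det\big(1+\widetilde G(A\oplus P_f)\big)$ by Schur complements in two ways.

Eliminating the block of $R$ first gives $Z(\Sigma,\E)\det(1+G^{\K}P_f)$, where $G^\K$ is the regular part of $\K$ at the $p_j$. This is immediate from \eqref{defZK}.

For the other order, let $G'$ be the block of $\widetilde G$ at the $p_j$. We have $\{h-P_fh\mid h\in H_+^N\}=e^fH_+^N$, as in Lemma~\ref{airy}. The proof of Proposition~\ref{kernel} then shows that $S-SP_f(1+G'P_f)^{-1}S$ is the Szeg\H{o} kernel of $\E_f$. So eliminating the block of the $p_j$ first gives $\tau_0(t)Z(\Sigma,\E_f)$. Hence
\[
\tau_0(t)\,Z(\Sigma,\E_f)=Z(\Sigma,\E)\det(1+G^\K P_f)\,.
\]
By Theorem~\ref{BF}(i) the right-hand side is a tau-function, and the coefficient of $\hbar^k$ in its logarithm is \eqref{insertion}.
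\end{proof}

\subsection{The recursion}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
\emph{The free energies.} We have $\hbar\del_\hbar\log Z=\tr(\Gamma\,\hbar\del_\hbar A)$. Put
\[
\eta=\tfrac13\zeta\del_\zeta=\frac{2}{3\hbar}\,u\hat y-\frac{\zeta^3}{3\hbar}+\frac16\,.
\]
By homogeneity, $\hbar\del_\hbar+\eta$ preserves $\Lambda$. For $f,f'\in H_+$, the element $(\hbar\del_\hbar+\eta)(f-Af)$ is thus orthogonal to $f'+f'A$. This means that
\[
\Res f'\,(\hbar\del_\hbar A)f\,d\zeta=\Res\,(f'+f'A)\,\eta(f-Af)\,d\zeta=-\Res\frac{\zeta^3}{3\hbar}(f'+f'A)(f-Af)\,d\zeta\,,
\]
where the last step uses that $u\hat y$ preserves $\Lambda$. Applying this to $\Gamma$ and using \eqref{local},
\[
\hbar\del_\hbar\log Z=-\sum_{a\in R}\Res_{\zeta=0}\frac{\zeta^3}{3\hbar}\tr(\K-\K_{\Ai}\Id)(\zeta,\zeta)\,.
\]
For $k\ge1$, the term $A_{k+1}(\zeta,\zeta)$ is a multiple of $\zeta^{-3k-4}$ and does not contribute. The function $\Phi-\zeta^3/3$ is invariant under $\sigma$, so it does not contribute either, by the linear loop equation. This proves \eqref{dilaton}.

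\emph{Principal parts.} Take the coefficient of $\hbar^{k-1}$ in the quadratic loop equation, for $k\ge1$, and eliminate $\omega^{(k)}(\sigma w,e;I)$ with the linear one. The result is
\begin{equation}\label{polar}
\omega^{(k)}(w,e;I)=\frac{\mc W^{(k-1)}(w,e;I)}{\big(y(w)-y(\sigma w)\big)dx(w)}+\text{holomorphic at }a\,.
\end{equation}
Rank-one idempotents span $\End(\E_a)$, so the principal parts at $R$ in order $k$ are determined by lower orders.

\emph{Rational curves.} Apart from $R$, the form $\omega^{(k)}(z;I)$ can only have poles at the $z_i$. For $I\neq\emptyset$ it is the coefficient of $\hbar^k$ in $\K_I(z,z)$. The terms which are singular at $z_i$ are those of $-\K(z,z_i)X_i\K_{I\setminus i}(z_i,z)$ and $-\K_{I\setminus i}(z,z_i)X_i\K(z_i,z)$. For $k\ge1$ they give a simple pole with residue $[\omega^{(k)}(z_i;I\setminus i),X_i]$. A one-form on $\P^1$ is the sum of its principal parts, and $\omega(w;I)=\sum_\nu e^\nu(w)\,\omega(w,e_\nu;I)$. So \eqref{polar} gives \eqref{recursion}.

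\emph{Any genus.} Suppose all terms of order less than $k$ are known, for all coefficient systems and their formal families. Let $e_1,\dotsc,e_N$ be the diagonal matrix units of a flat frame at $a$. By \eqref{dilaton} and \eqref{polar},
\[
kF^{(k)}=-\sum_{a\in R}\sum_{i=1}^N\Res_{w=a}\frac{\zeta}{6\,d\zeta}\,\mc W^{(k)}(w,e_i;\emptyset)\,.
\]
The only terms of order $k$ on the right are $\omega_2^{(k)}$, and $\omega_1^{(k)}$ multiplied by the holomorphic form $\omega_1^{(0)}$. Now $\omega^{(k)}(w,e_i;w',e_i)$ has no pole on the diagonal, since $[e_i,e_i]=0$. It is therefore a Laurent series in $w$ and $w'$. Only the monomials with a pole in at least one variable affect the residue, and these are known by \eqref{polar} and symmetry. Likewise only the principal part of $\omega_1^{(k)}$ matters. So $F^{(k)}$ is determined.

Finally, \eqref{insertion} recovers $\omega_n^{(k)}$ at $n$ distinct points on any rank-one idempotents, since the frames at these points are arbitrary. By linearity it recovers $\omega_n^{(k)}$ itself.
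\end{proof}

\subsection{Intersection numbers}

\begin{proof}[Proof of Theorem~\ref{main}(iv)]
Consider the Airy curve with $N=1$ and $\alpha=0$. Here $G=0$ and $\K=\K_{\Ai}$. The initial data \eqref{initial} vanish except for $\omega_2^{(0)}=B$, and \eqref{recursion} is the usual topological recursion. So $\exp\mc F^A(h)=\tau_{\mathrm{WK}}(s)$ by Theorem~\ref{DOSS}, and \eqref{psi} follows from Theorem~\ref{BF}(iii).

Now let $N=1$. Let $v$ be the vector of normalised holomorphic differentials and $B$ the normalised fundamental bidifferential. Let $w$ be the argument of the theta function corresponding to $\E$. By Fay's identities \cite{Fay73}, in the form recalled in \cite[Section 2.3]{ABDKS24b},
\[
\omega_n^{(0)}=\delta_{n,1}\,\alpha+\delta_{n,2}\,B+\prod_{i=1}^n\big(v(p_i)\cdot\del_w\big)\log\theta(w)\,.
\]
Here $\alpha$ is the difference between $\nabla$ and the flat connection in which the theta function formula for $S$ is written. Inserting this in \eqref{psi} and applying Theorem~\ref{DOSS},
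\begin{equation}\label{EM}
Z=\frac1{\theta(w)}\exp\Big(\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\Big\langle\omega_{g,n},\Big(\int\alpha+\int v\cdot\del_w\Big)^{\otimes n}\Big\rangle\Big)\theta(w)\,.
\end{equation}
Pairing with $\int v$ computes the $B$-periods divided by $2\pi i$. So this is the series of \cite{EM11}, for the one-form $y\,dx+\hbar\alpha$.
\end{proof}

\begin{remark}
The right-hand side of \eqref{psi} makes sense with any series in place of $\tau_{\mathrm{WK}}$, but in general it depends on the flat frames. Here it does not, because $\tau_{\mathrm{WK}}$ is a KP tau-function. In this sense KP integrability is the property which allows topological recursion to have non-abelian coefficients.
\end{remark}

\section{Applications}\label{apps}

\subsection{Coverings of spectral curves}

A \emph{cover} of a spectral curve is a finite map $\pi\colon\Sigma'\to\Sigma$ which is unramified over $R$. We equip $\Sigma'$ with $\pi^{-1}(R)$, $x\circ\pi$ and $y\circ\pi$. The push-forward of a coefficient system is again one, because $\pi_*$ preserves cohomology.

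\begin{theorem}\label{Artin}
\leavevmode
\begin{enumerate}[(i)]
\item $Z(\Sigma,\E_1\oplus\E_2)=Z(\Sigma,\E_1)\,Z(\Sigma,\E_2)$.
\item $Z(\Sigma',\E')=Z(\Sigma,\pi_*\E')$ for every cover $\pi$.
\item Let $\pi$ be Galois with group $\mathsf G$, and let $\mc L$ be a $\mathsf G$-equivariant coefficient system of rank one on $\Sigma'$. For $\mathsf H\le\mathsf G$, let $\mc L_{\mathsf H}$ be the line bundle of invariant sections on $\Sigma'/\mathsf H$. For an irreducible representation $\rho$, let $\E_\rho=(\pi_*\mc L\otimes\rho^\vee)^{\mathsf G}$. Then
\[
Z(\Sigma'/\mathsf H,\mc L_{\mathsf H})=\prod_\rho Z(\Sigma,\E_\rho)^{\dim\rho^{\mathsf H}}\,.
\]
Consequently, if $\sum_{\mathsf H}n_{\mathsf H}\,\C[\mathsf G/\mathsf H]=0$ in the representation ring, then the ordinary non-perturbative partition functions \eqref{EM} satisfy
\[
\prod_{\mathsf H}Z(\Sigma'/\mathsf H,\mc L_{\mathsf H})^{n_{\mathsf H}}=1\,.
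\]
\end{enumerate}
\end{theorem}

\begin{proof}
In (i), the kernel $G$ is block diagonal.

For (ii), flat frames at the points over $a$ combine to a flat frame of $\pi_*\E'$ at $a$. The matrix of values of the Szeg\H{o} kernel of $\E'$ on pairs of preimages has the defining properties of the Szeg\H{o} kernel of $\pi_*\E'$. So both sides have the same $G$ and the same $A$.

For (iii), $\pi_*\mc L=\bigoplus_\rho\E_\rho\otimes\rho$, compatibly with the connections, and each summand has no cohomology. The push-forward of $\mc L_{\mathsf H}$ to $\Sigma$ is $\bigoplus_\rho\E_\rho\otimes\rho^{\mathsf H}$, so (i) and (ii) give the first formula. The second follows because $\dim\rho^{\mathsf H}$ is the multiplicity of $\rho$ in $\C[\mathsf G/\mathsf H]$.
\end{proof}

For $\mathsf G=\mathfrak S_3$, for instance, we obtain $Z(\Sigma')Z(\Sigma)^2=Z(\Sigma'/\mathfrak S_2)^2Z(\Sigma'/\mathfrak A_3)$. All terms here have rank one, but the proof passes through rank two. In genus zero no theta functions occur, and we get identities in perturbative topological recursion.

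\begin{corollary}\label{Davenport}
Let $f_1,f_2$ be polynomials whose monodromy representations are isomorphic as linear representations. Take a rational spectral curve such that $R$ avoids $\infty$ and the critical values of $f_1,f_2$. Let $\omega_{g,n}^{f_i}$ be the ordinary differentials and free energies of its cover by $f_i$. Then for every $k\ge1$ the number
\[
\sum_{2g-2+n=k}\frac1{n!}\Big\langle\omega_{g,n}^{f_i},\big(\tfrac12\log f_i'\big)^{\otimes n}\Big\rangle
\]
is the same for $i=1$ and $i=2$.
\end{corollary}

\begin{proof}
Let $t$ be the coordinate on the base and $t=f(z)$. Take $\mc L=\mc O(-\infty)$, and let $1\otimes(f^*dt)^{-1/2}$ be flat. Under $\mc L\cong K^{1/2}$, $1\mapsto\sqrt{dz}$, the connection form is $\alpha=\frac12d\log f'$. By \eqref{EM}, the displayed number is $F^{(k)}(\mc L)$.

The bundle $f_*\mc L$ is the logarithmic extension of the local system $f_*\C$ whose residues have eigenvalues in $[0,1)$ at finite points and in $(0,1]$ at $\infty$. It depends only on the linear monodromy representation. Now apply Theorem~\ref{Artin}(ii).
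\end{proof}

There are such pairs of degree seven which are not isomorphic as covers. Their monodromy group $\mathrm{GL}_3(\mathbb F_2)$ acts on the points and on the lines of the Fano plane \cite{Fri73}.

\subsection{Non-reduced spectral curves}

Let $D$ be an effective divisor on $\P^1$ containing $\infty$. Let $\Sigma$ be a smooth connected spectral curve of degree $d$ in the total space of $K(D)$, with equation $\chi(x,y)=0$ and tautological form $y\,dx$. We assume that $x$ has simple ramification points, none of them over $D$, and we take them as $R$. Consider systems
\begin{equation}\label{system}
\hbar\,\del_x\Psi=\Psi L\,,\qquad L\,dx=\sum_{k\ge0}\hbar^kL_k\,dx\in H^0(K(D))\otimes\mathrm{Mat}_r\hb\,,\qquad\chi(x,L_0)=0\,.
\end{equation}
The characteristic polynomial of $L_0$ is $\chi^N$, where $r=Nd$.

\begin{theorem}\label{WKB}
There is a bijection between systems \eqref{system} up to conjugation by $\mathrm{GL}_r(\C\hb)$, and isomorphism classes of rank $N$ coefficient systems over $\C\hb$ whose connection is meromorphic on $\Sigma$ with poles bounded by $x^*D$.

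Under this bijection, \eqref{system} has a WKB fundamental solution with the following property. Its block rows $\Psi(p)$ are indexed by the points $p$ over $x$. If $\Psi^{-1}(q)$ denotes the block columns of its inverse, then in flat frames
\begin{equation}\label{CD}
\Psi(p)\Psi^{-1}(q)\,\frac{\sqrt{dx(p)}\sqrt{dx(q)}}{x(p)-x(q)}=e^{\frac1\hbar\int_q^py\,dx}\,\K(p,q)\,.
\end{equation}
Hence the determinantal correlators \cite{BE09,BEM16} of the system are the $\omega_n$ of Theorem~\ref{main}, for initial data depending on $\hbar$.
\end{theorem}

The proof rests on a normal form at the turning points.

\begin{lemma}\label{normalform}
Let $\mc V$ be a free $\mc O\hb$-module of finite rank on a small disc with coordinate $u$. Let $\hat y$ be a $\C\hb$-linear operator on $\mc V$ with $[\hat y,f(u)]=\hbar f'(u)$ and $\hat y^2\equiv2u\pmod\hbar$. Then $\mc V$ has a basis $v_1,\hat yv_1,\dotsc,v_N,\hat yv_N$ with $\hat y^2v_i=2uv_i$. In other words, $\mc V$ is a sum of copies of the module generated by $\phi_0,\phi_1$.
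\end{lemma}

\begin{proof}
Letting $\zeta$ act as $\hat y$ makes $\mc V/\hbar\mc V$ a torsion-free, hence free, module on the disc with coordinate $\zeta$. The operator $\vartheta=(\hat y^2-2u)/\hbar$ satisfies $[\vartheta,f(u)]=2f'\hat y+\hbar f''$ and $[\vartheta,\hat y]=2$. Modulo $\hbar$, it is therefore a holomorphic connection along $2\del_\zeta$. So it is surjective modulo $\hbar$ and has a basis of flat sections. By surjectivity, these lift order by order to solutions of $\vartheta v_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{WKB}]
Given $(\E,\nabla)$, put $\mc V=x_*\mc M$. It is locally free over $\mc O\hb$. Its reduction modulo $\hbar$ has no cohomology, so it is $\mc O(-1)^r$. This bundle is rigid, so $\mc V\cong K^{1/2}\otimes\C^r\hb$.

The operator $\mathbf D=\hbar\nabla+y\,dx$ acts on $\mc V\otimes K^{-1/2}$. It is regular at the branch points because $\hat y$ preserves $\Lambda$, and its poles are bounded by $D$. In a global basis $s=(s_1,\dotsc,s_r)$ we have $\mathbf Ds=sL\,dx$. Here $L_0$ is multiplication by $y$, so $\chi(x,L_0)=0$. In flat frames, $\Psi(p)=e^{\frac1\hbar\int^py\,dx}s(p)$ solves \eqref{system}. The left-hand side of \eqref{CD}, with the exponential removed, is a section of $\mc M$ in $p$. Its poles at the other points over $x(q)$ cancel, and its residue at $q$ is $\Id$. So \eqref{CD} follows from Proposition~\ref{kernel}.

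Conversely, let $L$ be given, and put $\mc V=K^{1/2}\otimes\C^r\hb$ and $\mathbf D=\hbar d+L\,dx$. The points of $\Sigma$ over a point $x_0$ are the distinct eigenvalues of $L_0\,dx$ in the fibre of $K(D)$. By formal block diagonalisation \cite{Was65}, near $x_0$ there is a unique $\mathbf D$-stable splitting $\mc V=\bigoplus_{x(p)=x_0}\mc V_p$ lifting the spectral decomposition. This includes the points of $D$, where $\mathbf D$ is applied along a generating vector field of $K(D)^{-1}$, which is holomorphic.

If $p\notin R$, then $L_0$ acts on $\mc V_p$ modulo $\hbar$ as the scalar $y$, because $\chi(x,L_0)=0$. Near $p$ we take $\E=\mc V_p$ and $\nabla=(\mathbf D-y\,dx)/\hbar$.

If $p\in R$, then Lemma~\ref{normalform} applies to $\mathbf D-\beta$ on $\mc V_p$. It identifies $\mc V_p$ with the push-forward of the sheaf $\mc M$ of the trivial system $K^{1/2}\otimes\C^N\hb$, and we take this system as $\E$ near $p$. On the punctured disc the two definitions agree, by uniqueness of the splitting.

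We have now constructed $(\E,\nabla)$ with $\mc V=x_*\mc M$, and so $\E$ has no cohomology. The two constructions are inverse to each other: away from $R$ by uniqueness of the splitting, and at $R$ because an extension on which $\nabla$ is regular is unique.
\end{proof}

\subsection{The case of block Hankel determinants}

Let $V$ be real-analytic on a compact interval $\mathsf I$ and \emph{one-cut regular}. This means that its equilibrium measure $\mu$ is supported on an interval $[c-2b,c+2b]$ in the interior of $\mathsf I$, that the density is positive inside and vanishes as a square root at the ends, and that the variational inequality is strict off the support. Put $\mathsf g(x)=\int\log(x-s)\,d\mu(s)$. The spectral curve is
\[
\Sigma=\P^1\,,\qquad R=\{\pm1\}\,,\qquad x=c+b(z+z^{-1})\,,\qquad y=\mathsf g'(x)-\tfrac12V'(x)\,,
\]
with $y$ continued from $|z|>1$. Write $F^{(k)}[\alpha]$ for the free energies of the connection $d+\alpha$.

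Let $W$ be a real-analytic function on $\mathsf I$ with values in positive definite Hermitian $N\times N$ matrices. On the unit circle there is a Wiener--Hopf factorisation $W(x(z))=W_+(z)W_-(z)$, where $W_+$ is holomorphic and invertible for $|z|\le1$, and $W_-$ for $1\le|z|\le\infty$. Put
\[
D_m(W)=\det\Big(\int_{\mathsf I}x^{i+j}\,W(x)\,e^{-mV(x)}dx\Big)_{0\le i,j<m}\,.
\]

\begin{theorem}\label{Hankel}
There is a constant $c(W)>0$ such that, as $m\to\infty$,
\[
\log\frac{D_m(W)}{D_m(1)^N}\sim m\int\log\det W\,d\mu+\log c(W)+\sum_{k\ge1}\frac{F^{(k)}[W_+^{-1}dW_+]-N\,F^{(k)}[0]}{m^k}\,.
\]
Here $D_m(1)$ and $F^{(k)}[0]$ refer to rank one.
\end{theorem}

The coefficients are computed by \eqref{initial}, \eqref{recursion} and \eqref{dilaton}. The first one is given in Example~\ref{example}.

\begin{proof}
Let $\gamma$ be an analytic Jordan curve around $\mathsf I$ such that $W$ is holomorphic and invertible on and inside $\gamma$. Split $L^2(\gamma)^N=\mc H_+\oplus\mc H_-$ into functions holomorphic inside, and functions holomorphic outside and vanishing at $\infty$. Let $Q$ be the projection onto $\mc H_-$. Kernels on $\gamma$ act by $\oint\frac{dx'}{2\pi i}$, so $Q$ has kernel $1/(x-x')$, with $x$ outside.

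\emph{Step 1: an exact formula.} Let $\Pi$ be the orthogonal projection of $L^2(\mathsf I,e^{-mV})^N$ onto the space $\mc P$ of polynomials of degree less than $m$. Then $D_m(W)/D_m(1)^N=\det(\Pi W|_{\mc P})$. The space $\mc H_-\oplus\mc P=e^{m\mathsf g}\mc H_-$ is the image of two projections,
\[
Q_1=Q+\Pi(1-Q)\,,\qquad Q_2=e^{m\mathsf g}Qe^{-m\mathsf g}\,.
\]
On this space, consider $B_1(W)=Q_1W$, $B_2(W)=Q_2W$ and $B_3(W)=QW|_{\mc H_-}\oplus\Id_{\mc P}$. Their differences are of trace class.

The operator $B_1$ restricts to $\Pi W$ on $\mc P$ and agrees with $B_3$ on the quotient by $\mc P$. So $\det(B_1B_3^{-1})=\det(\Pi W|_{\mc P})$.

Since $W\mc H_+\subset\mc H_+$, both $B_2$ and $B_3$ are representations of the connected group of matrix functions holomorphic and invertible on and inside $\gamma$. Hence $\det(B_2B_3^{-1})$ is a character. Its differential is
\[
\xi\mapsto\tr\,(Q_2-Q)\xi=\oint m\,\mathsf g'\tr\xi\,\frac{dx}{2\pi i}=m\int\tr\xi\,d\mu\,.
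\]

Finally, write $e^{-m\mathsf g}Q_1e^{m\mathsf g}=Q+\varrho_m$ and $U=WQW^{-1}|_{\mc H_-}$. Conjugating $B_1B_2^{-1}$ by $e^{m\mathsf g}$ gives $1+\varrho_mU$. Altogether,
\begin{equation}\label{exact}
\frac{D_m(W)}{D_m(1)^N}=e^{m\int\log\det W\,d\mu}\,\det\nolimits_{\mc H_-}(1+\varrho_mU)\,.
\end{equation}

\emph{Step 2: the scalar kernel.} Let $Y$ be the $2\times2$ matrix of the scalar orthogonal polynomials and their Cauchy transforms, and let $\widehat Y=Y\,\mathrm{diag}(e^{-m\mathsf g},e^{m\mathsf g})$. By the Christoffel--Darboux formula, $Q+\varrho_m$ has kernel $\big(\widehat Y(x')^{-1}\widehat Y(x)\big)_{11}/(x-x')$.

We use the following result of the steepest descent analysis in \cite{DKMVZ99}. Working on $\mathsf I$ only changes jumps that are exponentially close to the identity. After conjugation by a constant diagonal matrix, $\widehat Y$ has an asymptotic expansion in $\hbar=1/m$, uniformly on compact subsets of $\P^1\setminus\mathsf I$. Term by term, its first column times $\sqrt{dx}$ continues to $\Sigma\setminus R$, and the continuation to $|z|<1$ is given by the second column. At $R$, the formal series equals a holomorphic matrix times the Airy parametrix, which says that its entries lie in $\Lambda$.

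By the uniqueness in Proposition~\ref{kernel}, the kernel of $Q+\varrho_m$ has the asymptotic expansion $\K/\sqrt{dx\,dx'}$, for the trivial coefficient system. The kernels $\varrho_m$ are holomorphic near $\gamma\times\gamma$, so the expansion holds in trace norm. Thus
\[
\varrho_m\sim\varrho-S\mc TS\,,\qquad\mc T=(1+AG)^{-1}A\,,
\]
where $Q+\varrho$ has kernel $S$. We identify $\gamma$ with its lift to $|z|>1$.

\emph{Step 3: the twisted bundle.} Let $\E_W$ be the bundle on $\Sigma$ whose sections are pairs of vector-valued half-densities inside and outside $\gamma$ with $s_{\mathrm{in}}=Ws_{\mathrm{out}}$. Let the inner frame be flat. The map $s\mapsto W_+^{-1}s_{\mathrm{in}}=W_-s_{\mathrm{out}}$ identifies $\E_W$ with $K^{1/2}\otimes\C^N$, and its connection with $d+W_+^{-1}dW_+$.

For a function $f$ on $\gamma$, the section $Sf$ has outer boundary value $(Q+\varrho)f$ and inner boundary value $(Q+\varrho)f-f$. If $f=Uh$ with $h\in\mc H_-$, then $f\in W\mc H_-$ and $Qf=h$, so $(Q+\varrho)f=(1+\varrho U)h$.

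Suppose $(1+\varrho U)h=0$. Then $-Sf$ has inner boundary value $f$, so it extends to a global section of $\E_W$. Hence $f=0$ and $h=0$. Therefore $c(W)\coloneqq\det(1+\varrho U)$ is non-zero, and it is positive by \eqref{exact}.

Put $\Theta=U(1+\varrho U)^{-1}$. For $q$ inside $\gamma$, let $f=\Theta S(\cdot,q)$. Then $(Q+\varrho)f=S(\cdot,q)$, so $S(\cdot,q)-Sf$ has inner boundary value $f\in W\mc H_-$. This shows that $S-S\Theta S$ is the Szeg\H{o} kernel of $\E_W$ inside $\gamma$. Its regular part at $R$ is $G-S\Theta S$. As asymptotic series,
\[
\frac{\det(1+\varrho_mU)}{c(W)}\sim\det(1-S\mc TS\,\Theta)=\det(1-\mc T\,S\Theta S)=\frac{\det\big(1+A(G-S\Theta S)\big)}{\det(1+AG)}=\frac{Z(\Sigma,\E_W)}{Z(\Sigma,K^{1/2})^N}\,.
\]
Together with \eqref{exact}, this proves the theorem.
\end{proof}

\end{document}
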